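\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\Dim{\noindent\emph{Proof: }}
\def\cvd{\nopagebreak\par\rightline{$\blacksquare$}}
\def\E#1#2{\langle #1,#2\rangle}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\SO{\mathrm{SO}^+}
\def\T{\mathcal T}
\def\A{\mathcal A}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title{Flat Spacetimes over\\ Finitely Generated Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider flat $(n+1)$-spacetimes whose linear holonomy is a finitely
generated Kleinian group $\Gamma\subset\SO(n,1)$, and we ask which translation
parts $\tau$ can occur. For globally hyperbolic spacetimes with a complete
Cauchy surface, Barbot \cite{Barbot} reduced this to deciding when the affine
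group $\Gamma_\tau$ preserves a future or a past \emph{regular domain} of
Minkowski space.

When $\Gamma$ is cocompact, every $\Gamma_\tau$ preserves a domain of each
kind. This is due to Mess \cite{Mess} for $n=2$; for general $n$ see Andersson
\cite{Andersson} and Bonsante \cite{Bonsante}. Barbot extended the result to
convex cocompact groups and showed that it fails for the thrice-punctured
sphere. In the introduction of \cite{Barbot} he asked for the correct
statement for geometrically finite groups. Surfaces of finite area have since
been treated by Benedetti and Bonsante \cite{BB} and, for general convex cones
in $\R^3$, by Nie and Seppi \cite{NS}. Related results for groups without
cusps are in \cite{KL} and \cite{Ablondi}. In the Lorentzian results just
quoted the domains come in pairs: a holonomy of a universe which expands from
an initial singularity is also the holonomy of a universe which collapses to a
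final one.

We first answer Barbot's question in every dimension. For a geometrically
finite group the only obstructions come from the cusps of rank one, each of
which imposes one linear condition, and the domains still come in pairs.

Our main result is that this picture is false for finitely generated groups as
soon as $n\geq3$. We construct a discrete closed surface group in $\SO(3,1)$,
without parabolic elements, with an affine deformation which preserves a future
regular domain but \emph{no} past regular domain. Another deformation of the
same group preserves no regular domain at all.

The group is the fibre group of a closed hyperbolic $3$-manifold, whose
fundamental group acts on the future domain by Lorentzian similarities. We get
this action by deforming the configuration of null vectors used by Epstein and
Penner \cite{EP} for a cusped manifold. Convexity survives the deformation and
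gives the future domain, while some elements become contractions, and this
rules out the past one.

Section \ref{prelim} fixes the notation, recalls the results that we use and
states the theorems. The proofs occupy sections \ref{domain-sec} to
\ref{twist-sec}, and section \ref{concl} lists some remaining questions.

\section{Preliminaries and Statement of the Main Theorems}\label{prelim}

\paragraph{Minkowski space.}
Let $V=\R^{n+1}$, $n\geq2$, with the form
$\E xy=-x_0y_0+x_1y_1+\dots+x_ny_n$ and the Euclidean norm $|\cdot|$. We write
$I^+$ for the open future cone and $\HH^n\subset I^+$ for the unit
hyperboloid. The operator norm of $g\in\SO(n,1)$ is
\[
\|g\|=\|g^{-1}\|=e^{d(e_0,ge_0)}.
\]
The future of a null hyperplane is a set $\{x\mid\E xv<c\}$, where $v$ is a
future null vector. Following \cite{Bonsante}, a \textbf{future regular
domain} is a non-empty open set which is the intersection of the futures of a
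family of null hyperplanes, not all parallel. Past regular domains are defined
symmetrically.

\paragraph{Kleinian groups.}
By a Kleinian group we mean a discrete, torsion-free, non-elementary subgroup
$\Gamma$ of $\SO(n,1)$. If $\Gamma$ is geometrically finite, there is a
$\Gamma$-invariant family of open horoballs, centred at the parabolic fixed
points and at mutual distance greater than $1$, such that $\Gamma$ acts
cocompactly on their complement $C_0$ in the convex hull of the limit set
\cite{Bowditch}.

The stabilizer $P$ of a parabolic fixed point is a \emph{cusp subgroup}. It
fixes a future null vector $v$. By Bieberbach's theorems there are a subgroup
$P_0\cong\Z^r$ of finite index and an $r$-dimensional spacelike subspace
$E\subset v^\perp$ such that every $p\in P_0$ has the form
\begin{equation}\label{parabolic}
p=s_p\exp(N_p),\qquad N_px=\E xv\,t_p-\E x{t_p}\,v .
\end{equation}
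Here $p\mapsto t_p$ is an isomorphism onto a lattice of $E$, and the $s_p$ lie
in a compact group which fixes $v$ and $E$ pointwise. The integer $r$ is the
\emph{rank} of the cusp. Note that $N_p^2x=-\E{t_p}{t_p}\E xv\,v$ and
$N_p^3=0$.

\paragraph{Affine deformations.}
A cocycle $\tau\in Z^1(\Gamma,V)$ defines the group $\Gamma_\tau$ of the maps
$\gamma_\tau(x)=\gamma x+\tau_\gamma$. As in \cite{Barbot}, let
$\T^+(\Gamma)$, respectively $\T^-(\Gamma)$, be the set of classes
$[\tau]\in H^1(\Gamma,V)$ such that $\Gamma_\tau$ preserves a future,
respectively past, regular domain. Conjugation by $x\mapsto-x$ shows that
$\T^-=-\T^+$.

We call $\tau$ \textbf{moderate} on a subset of $\Gamma$ if
$|\tau_\gamma|/\|\gamma\|$ is bounded on that subset. For a cusp subgroup $P$
fixing $v$, the map
\[
\eta_P:P\to\R,\qquad\eta_P(p)=\E{\tau_p}v,
\]
is a homomorphism which depends only on $[\tau]$.

\paragraph{Dehn filling.}
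Let $M=\HH^3/G_0$ have finite volume, with cusp subgroups $P_1,\dots,P_k$. Let
$M_1$ be the compact manifold obtained by removing disjoint open horoball
neighbourhoods of the cusps, and let $X_1\subset\HH^3$ be its preimage. We use
Thurston's theorem in the following form (\cite{ThNotes}, \cite[Ch.~E]{BP}).

\emph{Let $s_i^m\in P_i$ be primitive elements which, for each $i$, leave every
finite set as $m\to\infty$. Let $N_m$ be obtained by gluing to $M_1$ solid tori
with meridians $s_i^m$. For large $m$ the manifold $N_m$ has a hyperbolic
metric. These metrics can be chosen so that their restrictions to $M_1$ have
holonomies $\rho_m:G_0\to\SO(3,1)$ and developing maps $D_m:X_1\to\HH^3$
converging to the inclusions, the latter smoothly on compact sets.}

\paragraph{Main results.}

\begin{teo}\label{main1}
Let $\Gamma\subset\SO(n,1)$ be a geometrically finite Kleinian group and let
$\tau\in Z^1(\Gamma,V)$. The following are equivalent.
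\begin{enumerate}
\item $\Gamma_\tau$ preserves a future regular domain.
\item $\Gamma_\tau$ preserves a past regular domain.
\item $\tau$ is moderate on $\Gamma$.
\item $\eta_P=0$ for every cusp subgroup $P$ of rank one.
\end{enumerate}
So $\T^+(\Gamma)=\T^-(\Gamma)$ is a linear subspace, of codimension at most the
number of cusps of rank one.
\end{teo}

\begin{teo}\label{main2}
There is a closed hyperbolic $3$-manifold, fibred over the circle, whose fibre
group $\Gamma\subset\SO(3,1)$ has the following properties.
\begin{enumerate}
\item Some affine deformation of $\Gamma$ preserves a future regular domain but
no past regular domain. In particular $\T^+(\Gamma)$ is not a linear subspace.
\item Some affine deformation of $\Gamma$ preserves no regular domain.
\end{enumerate}
\end{teo}

\begin{cor}\label{main3}
The equality $\T^+(\Gamma)=\T^-(\Gamma)$ holds for all finitely generated
Kleinian groups $\Gamma\subset\SO(n,1)$ if and only if $n=2$.
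\end{cor}

\section{Construction of the Invariant Domain}\label{domain-sec}

Fix a Kleinian group $\Gamma$ and a cocycle $\tau$. Let $\A$ be the set of
future null vectors $v$ such that $\gamma v=e^\ell v$ for some
$\gamma\in\Gamma$ and $\ell>0$. For such a vector put
\[
h(v)=\frac{\E{\tau_\gamma}v}{1-e^{-\ell}} .
\]
Then
\begin{equation}\label{expand}
\E{\gamma_\tau^{-1}x}v-h(v)=e^\ell\bigl(\E xv-h(v)\bigr).
\end{equation}
So $\{x\mid\E xv=h(v)\}$ is the only hyperplane orthogonal to $v$ which is
invariant under $\gamma_\tau$, or under a positive power of it. Two choices of
$\gamma$ have a common positive power because $\Gamma$ is discrete. Hence $h$ is
well defined. It is homogeneous in $v$ and linear in $\tau$.

A similarity $x\mapsto\kappa gx+w$, with $\kappa>0$ and $g\in\SO(n,1)$, which
normalizes $\Gamma_\tau$ permutes these hyperplanes. Therefore
\begin{equation}\label{equiv}
h(gv)=\kappa\,h(v)+\E w{gv}.
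\end{equation}

The next criterion is essentially contained in \cite[\S4]{Barbot}. Null support
planes were also obtained by iterating a loxodromic element in
\cite{Bonsante}.

\begin{prop}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] $[\tau]\in\T^+(\Gamma)$;
\item[(b)] there are $q\in V$ and $o\in I^+$ with
$\sup_{\gamma\in\Gamma}\E{\gamma_\tau q}o<\infty$;
\item[(c)] $h(v)/|v|$ is bounded below on $\A$.
\end{itemize}
Likewise $[\tau]\in\T^-(\Gamma)$ if and only if $h(v)/|v|$ is bounded above.
\end{prop}
\Dim
(a)$\Rightarrow$(b). The domain lies in two half-spaces $\{\E x{v_j}<c_j\}$
with $v_1,v_2$ not parallel. Take $q$ in the domain and $o=v_1+v_2$.

(b)$\Rightarrow$(c). Let $\gamma v=e^\ell v$, and let $v^-$ be a future null
vector with $\gamma v^-=e^{-\ell}v^-$. Decomposing $x_k=\gamma_\tau^{-k}q$
along $v$, $v^-$ and their orthogonal complement gives
\[
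x_k=\frac{\E{x_k}v}{\E{v^-}v}\,v^-+O(k)\qquad(k\to+\infty).
\]
Both $\E{v^-}v$ and $\E{v^-}o$ are negative. If we had $\E qv>h(v)$, then
(\ref{expand}) would give $\E{x_k}o\to+\infty$. So
$h(v)\geq\E qv\geq-|q|\,|v|$.

(c)$\Rightarrow$(a). If $q$ is a large multiple of $e_0$, then $\E qv\leq h(v)$
on $\A$. Parametrize the null hyperplanes by pairs $(v,c)$ with $v_0=1$, and let
$\mathcal F$ be the closure of the set of pairs $(v,h(v))$. This family is
$\Gamma_\tau$-invariant and its members are not all parallel. The intersection
$\Omega$ of their futures contains $q+I^+$.

Suppose $x_j\to x$ with $x_j\notin\Omega$. There are $(v_j,c_j)\in\mathcal F$
with $\E q{v_j}\leq c_j\leq\E{x_j}{v_j}$. A subsequence converges to some
$(v,c)\in\mathcal F$ with $c\leq\E xv$, so $x\notin\Omega$. Thus $\Omega$ is
open.

The last statement follows by applying the equivalence to $-\tau$.
\cvd

\begin{cor}\label{moderate}
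If $\tau$ is moderate on $\Gamma$, then $[\tau]\in\T^+\cap\T^-$. The converse
holds if $\A$ spans $V$.
\end{cor}
\Dim
If $|\tau_\gamma|\leq C\|\gamma\|$ and $q=2Ce_0$, then
\[
\E{\gamma_\tau q}{e_0}\leq-2C\cosh d(e_0,\gamma e_0)+C\|\gamma\|\leq0 .
\]
The same applies to $-\tau$. Conversely, suppose $|h(v)|\leq C|v|$ on $\A$. By
(\ref{equiv}) we have
$\E{\tau_\gamma}v=h(v)-h(\gamma^{-1}v)=O(\|\gamma\|)$ for each $v$ in a fixed
basis contained in $\A$.
\cvd

\section{Geometrically Finite Groups}

\begin{lemma}\label{cusp}
Let $P$ be a cusp subgroup.
\begin{enumerate}
\item If $P$ has rank at least $2$, then $\eta_P=0$.
\item If $\eta_P\neq0$, then $[\tau]\notin\T^+\cup\T^-$.
\item If $\eta_P=0$, then $\tau$ is moderate on every finite union of sets
$fPf'$ with $f,f'\in\Gamma$.
\end{enumerate}
\end{lemma}
\Dim
1. For $p,p'\in P_0$ we have $(p-1)\tau_{p'}=(p'-1)\tau_p$. Projecting
orthogonally onto $E$ and using (\ref{parabolic}) gives
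$\eta_P(p')\,t_p=\eta_P(p)\,t_{p'}$. As $\dim E\geq2$, the homomorphism
$\eta_P$ vanishes on $P_0$, hence on $P$.

2. Take $p\in P_0$ with $\eta_P(p)\neq0$, so that $N_p^2\tau_p$ is a non-zero
multiple of $v$. We have $p^j\tau_p=\frac{j^2}2N_p^2\tau_p+O(1+|j|)$. Summing
over $j$, for every $q\in V$ we get
\[
p_\tau^k\,q=\frac{k^3}6N_p^2\tau_p+O(k^2)\qquad(k\to\pm\infty).
\]
So condition (b) of proposition \ref{criterion} fails for both $\tau$ and
$-\tau$.

3. Now $\tau$ maps $P$ into $v^\perp$. By (\ref{parabolic}), an element
$p\in P_0$ acts on $v^\perp$ with norm $O(1+|t_p|)$, whereas $\|p\|$ is
comparable to $1+|t_p|^2$. Write $p=p_1\cdots p_m$ in fixed generators of
$P_0$, with $m=O(|t_p|)$. Then
\[
|\tau_p|\leq\sum_j|p_1\cdots p_{j-1}\tau_{p_j}|=O(m^2)=O(\|p\|).
\]
Finally $\tau_{fpf'}=\tau_f+f\tau_p+fp\,\tau_{f'}$, and $P_0$ has finite index
in $P$.
\cvd

\noindent\emph{Proof of theorem \ref{main1}:}
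Condition 3 implies 1 and 2 by corollary \ref{moderate}. Each of 1 and 2
implies 4 by lemma \ref{cusp}. Assume 4. By the same lemma, $\eta_P=0$ for all
cusp subgroups. After a conjugation we may suppose $e_0\in C_0$. Choose $R$ so
that $C_0$ lies within distance $R$ of $\Gamma e_0$.

Let $\gamma\in\Gamma$. On the segment $[e_0,\gamma e_0]$ mark the endpoints, the
points where it enters or leaves a horoball, and the points of $C_0$ at integer
distance from $e_0$. Call them $x_0=e_0,\dots,x_m=\gamma e_0$, in this order.
They lie in $C_0$, and a half-open subsegment of length $1$ contains at most
four of them. Two consecutive ones either are at distance at most $1$, or lie
on the boundary of the same horoball.

Choose $g_j\in\Gamma$ with $d(x_j,g_je_0)\leq R$, $g_0=1$ and $g_m=\gamma$. Put
$f_j=g_{j-1}^{-1}g_j$. If $d(x_{j-1},x_j)\leq1$, then $f_j$ lies in a fixed
finite set. Otherwise $f_j$ maps one of the finitely many horoballs within
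distance $R$ of $e_0$ to another such horoball. It then lies in a fixed finite
union of cosets of cusp subgroups. By lemma \ref{cusp} we have
$|\tau_{f_j}|\leq C\|f_j\|$, with $C$ independent of $\gamma$ and $j$. Therefore
\[
|\tau_\gamma|\leq\sum_j\|g_{j-1}\|\,|\tau_{f_j}|
\leq Ce^{3R}\sum_je^{d(e_0,x_{j-1})+d(x_{j-1},x_j)}
=Ce^{3R}\sum_je^{d(e_0,x_j)}\leq C'\|\gamma\| .
\]
This is condition 3.
\cvd

\section{Self-Similar Domains}

From now on $n=3$. Given a representation $\rho:G\to\SO(3,1)$ and a
homomorphism $\psi:G\to\R$, let $V_{\rho,\psi}$ be $V$ with the action
$g\cdot x=e^{\psi(g)}\rho(g)x$. We write $V_\psi$ when $\rho$ is an inclusion. A
cocycle $\sigma\in Z^1(G,V_{\rho,\psi})$ defines an action by similarities,
$g_\sigma x=g\cdot x+\sigma_g$. This action fixes $p$ exactly when $\sigma$ is
the coboundary $\delta p:g\mapsto p-g\cdot p$.

\begin{prop}\label{contraction}
Let $N=\HH^3/G$ be closed, let $\psi:G\to\R$ be a homomorphism and let
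$\Gamma=\ker\psi$. Suppose that $e^{\psi(g)}g$ has spectral radius less than $1$
for some $g\in G$, and that $\sigma\in Z^1(G,V_\psi)$ is not a coboundary. Then
$[\sigma|_\Gamma]\notin\T^+(\Gamma)\cap\T^-(\Gamma)$, and
$\T^+(\Gamma)\cup\T^-(\Gamma)\neq H^1(\Gamma,V)$.
\end{prop}
\Dim
The group $\Gamma$ is normal and contains $[G,G]$. So its limit set is the whole
sphere, $\A$ spans $V$, and $\Gamma$ fixes no non-zero vector. Put
$\kappa=e^{-\psi(g)}>1$. By hypothesis $\|g^{\pm k}\|=o(\kappa^k)$.

Let $h$ be the function associated with $\sigma|_\Gamma$, let $p$ be the fixed
point of $g_\sigma$, and put $\bar h(v)=h(v)-\E pv$. By (\ref{equiv}),
\[
\bar h(g^{-k}v)=\kappa^k\,\bar h(v).
\]
If $\bar h$ vanished identically, (\ref{equiv}) would show that $\Gamma$ fixes
$p$. This would be its only fixed point, so $G$ would fix it too, contrary to
the hypothesis. After possibly changing the sign of $\sigma$, we have
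$\bar h(v)>0$ for some $v\in\A$. Then $h(g^{-k}v)/|g^{-k}v|\to+\infty$.
Proposition \ref{criterion} gives the first assertion.

The groups $H^0(N,V_\psi)$ and $H^3(N,V_\psi)$ vanish, and so does the Euler
characteristic. Hence $H^2(N,V_\psi)\neq0$, and by Poincar\'e duality there is
a non-trivial cocycle $\sigma'\in Z^1(G,V_{-\psi})$. We apply the argument above
to $\sigma'$ and $g^{-1}$. It gives $h'=\bar h'+\E{p'}\cdot$ with
$\bar h'\circ g=\kappa\bar h'$, and we can choose the sign of $\sigma'$ so that
$\bar h'(v')<0$ for some $v'\in\A$. The cocycle
$\sigma|_\Gamma+\sigma'|_\Gamma$ has associated function $h+h'$, and
\[
(h+h')(g^{-k}v)=\kappa^k\bar h(v)+o(\kappa^k),\qquad
(h+h')(g^kv')=\kappa^k\bar h'(v')+o(\kappa^k).
\]
By proposition \ref{criterion} its class lies neither in $\T^-$ nor in $\T^+$.
\cvd

To produce a future domain we use equivariant support functions, as in
\cite{BF}. Call $\varphi:\HH^3\to\R$ a \emph{support function} if its
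$1$-homogeneous extension to $I^+$ is convex. This is a local property, and it
is stable under taking the maximum of two functions. It holds for linear
functions, and for smooth functions with
$\mathrm{Hess}\,\varphi-\varphi\,g_{\HH}>0$, since this tensor is the tangential
part of the Hessian of the extension.

\begin{lemma}\label{support}
Let $G\subset\SO(3,1)$, let $\sigma\in Z^1(G,V_\psi)$, and let
$\Gamma\subset\ker\psi$ be a Kleinian group. Suppose that a support function
$\varphi$ satisfies
\begin{equation}\label{phi}
\varphi(gx)=e^{\psi(g)}\varphi(x)+\E{\sigma_g}{gx}\qquad(g\in G).
\end{equation}
Then $[\sigma|_\Gamma]\in\T^+(\Gamma)$.
\end{lemma}
\Dim
The set of $q\in V$ with $\E qx\leq\varphi(x)$ for all $x\in\HH^3$ is not
empty, because a convex function has subgradients. By (\ref{phi}) it is
$G$-invariant. Any of its points satisfies condition (b) of proposition
\ref{criterion}.
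\cvd

Now let $M=\HH^3/G_0$ be cusped of finite volume. Let $v_i$ be a future null
vector fixed by $P_i$, and put $b_i(x)=-\E{v_i}x$. Assume that the $v_i$ are so
large that the horoballs $\{b_i\leq3\}$ project to disjoint embedded cusps. We
use the horoballs $\{b_i<1/2\}$ to define $M_1$ and $X_1$. Cocycles are
topologized by their values on a finite generating set.

\begin{prop}\label{convex}
There is an open neighbourhood $\mathcal U$ of $(0,0,v_1,\dots,v_k)$ such that,
for any sequence of fillings $N_m$ as in section \ref{prelim}, the following
holds for large $m$. Let $(\psi,\sigma,p_1,\dots,p_k)\in\mathcal U$, where
\[
\psi(s_i^m)=0,\qquad\sigma\in Z^1(G_0,V_{\rho_m,\psi}),\qquad
\sigma|_{P_i}=\delta p_i .
\]
Then $\psi$ and $\sigma$ descend to $G=\pi_1(N_m)$, and some support function
satisfies (\ref{phi}).
\end{prop}
\Dim
The similarity associated with $s_i^m$ has trivial linear part and fixes $p_i$.
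So it is the identity, and the action descends to $G$.

Fix a smooth compactly supported function $\theta\geq0$ on $X_1$ with
$\sum_{g\in G_0}\theta(g^{-1}x)=1$. On $X_1$ put
\[
\varphi_0(x)=\sum_{g\in G_0}\theta(g^{-1}x)
\bigl(-e^{\psi(g)}+\E{\sigma_g}{D_mx}\bigr),\qquad
\varphi_i(x)=\E{p_i}{D_mx}.
\]
By the cocycle identity, $\varphi_0$ satisfies
$\varphi_0(gx)=e^{\psi(g)}\varphi_0(x)+\E{\sigma_g}{D_m(gx)}$ for $g\in G_0$.
The function $\varphi_i$ satisfies the same rule for $g\in P_i$.

Let $m\to\infty$ and $(\psi,\sigma,p_i)\to(0,0,v_i)$. Then $\varphi_0\to-1$ and
$\varphi_i\to-b_i$ smoothly on compact sets. So, for $\mathcal U$ small and $m$
large, the following inequalities hold on compact fundamental sets:
\begin{itemize}
\item $\mathrm{Hess}\,\varphi_0-\varphi_0\,D_m^*g_{\HH}>0$ on $X_1$, the Hessian
being that of $D_m^*g_{\HH}$;
\item $\varphi_i-\varphi_0>0$ on $\{1/2\leq b_i\leq2/3\}$;
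\item $\varphi_i-\varphi_0<0$ on $\{2\leq b_i\leq3\}$.
\end{itemize}
Under $G_0$ in the first case, and under $P_i$ in the others, the left-hand
sides are multiplied by positive constants. Hence the inequalities hold on the
whole of these sets.

Define $\varphi=\max(\varphi_0,\varphi_i)$ on $\{1/2\leq b_i\leq3\}$, extend it
equivariantly to the translates of this collar, and put $\varphi=\varphi_0$ on
the rest of $X_1$. This function is invariant under the kernel of $G_0\to G$. So
it descends, through $D_m$, to the preimage of $M_1$ in the universal cover
$\HH^3$ of $N_m$.

The image of the horosphere $\{b_i=1/2\}$ bounds a lift of the $i$-th solid
torus, whose stabilizer is $\rho_m(P_i)$. Near that boundary
$\varphi=\E{p_i}\cdot$. We extend $\varphi$ by this formula to the lift, and
equivariantly to the other lifts. The result satisfies (\ref{phi}). It is a
support function near every point, hence globally.
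\cvd

\section{The Cohomology of the Chain Link Complement}

Let $M=\HH^3/G_0$ be the complement of the alternating chain link with three
components, which is the pretzel link $(2,2,2)$. It is hyperbolic
\cite[\S6.8]{ThNotes}. The unit ball of its Thurston norm is a parallelepiped
whose two-dimensional faces are all fibred \cite{ThNorm,KKT}. So \emph{every
rational class in $H^1(M,\R)$ outside a finite union of rational planes is a
multiple of the class of a fibration over the circle.} We also write $M$ for
the compact exterior of the link.

We use the following features of the standard diagram. Throughout,
$\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item A rotation of order $3$ permutes the components. We choose meridians
$\mu_i$ and longitudes $\lambda_i$ permuted by it, with
$\lambda_i=\mu_j+\mu_k$ in $H_1(M)$.
\item The $i$-th component bounds a disc punctured once by each of the others.
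This is a thrice-punctured sphere $\Sigma_i\subset M$ with boundary slopes
$\lambda_i,\mu_j,\mu_k$. The surfaces $\Sigma_i$ and $\Sigma_j$ meet in an arc
$c_{ij}$ joining the cusps $i$ and $j$, which we call a \emph{clasp}.
\item The pretzel surface, made of two discs and three fully twisted bands, is a
thrice-punctured sphere $\Sigma_0$ containing the clasps up to isotopy. It is
invariant under the rotation, so its dual class takes the same value $\pm1$ on
all the $\mu_i$. Its boundary slopes are therefore $\lambda_i-2\mu_i$.
\item Collapsing the clasps turns the link into a planar graph, whose exterior
is a handlebody. So the union of $\partial M$ and the clasps carries the whole
of $\pi_1(M)$. Equivalently, the lifts of the clasps form a connected graph with
the parabolic fixed points as vertices.
\end{itemize}
The four surfaces are incompressible, since their essential simple loops are
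peripheral. By Adams' theorem \cite{Adams}, each of them is isotopic to a
totally geodesic surface.

By symmetry the three cusps have the same shape $z$. This means that $P_i$ acts
on $\C$ by translations, with $\mu_i=1$ and $\lambda_i=z$.

\begin{lemma}\label{shape}
We have $z^2-3z+4=0$. Hence $|z|=2$, and $\omega=z-2$ satisfies
$\omega^2=-\omega-2$ and $z^2/|z|=1+\frac32\omega$.
\end{lemma}
\Dim
In the upper half-space put the ends of a lift of $c_{12}$ at $\infty$ and $0$.
The two cusp groups act by translations in the coordinates $\xi$ and $1/\xi$,
with meridians $m_1,m_2$ and longitudes $zm_1,zm_2$.

If a thrice-punctured sphere contains $c_{12}$, its peripheral elements at the
two ends are $\bigl(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}1&0\\t'&1\end{smallmatrix}\bigr)$. For suitable
orientations their product is parabolic, so $tt'=\pm4$. The surfaces $\Sigma_1$
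and $\Sigma_0$ give $zm_1m_2=\pm4$ and $(z-2)^2m_1m_2=\pm4$. Thus
$(z-2)^2=\pm z$. The sign $+$ would make $z$ real.
\cvd

The kernel of the restriction map below is the cuspidal cohomology studied in
\cite{BS}.

\begin{lemma}\label{injective}
The restriction $H^1(M,V)\to\bigoplus_iH^1(P_i,V)$ is injective.
\end{lemma}
\Dim
Consider an affine deformation $\tau$ of $G_0$ in which every cusp subgroup has
a fixed point. For a parabolic point $\xi$ with null vector $v_\xi$, the fixed
set of the stabilizer of $\xi$ is a line $l_\xi$ parallel to $v_\xi$.

Let $H$ be the stabilizer of a lift of some $\Sigma_i$. Its linear part fixes a
unit spacelike vector $e$. It is generated by $a,b$, where $a$, $b$ and $ab$ are
parabolic and represent the three punctures. Let $v_a,v_b,v_{ab}$ be their null
vectors.

We claim that $H$ has a fixed point. It acts trivially on $V/e^\perp$, since $a$
and $b$ have fixed points, so we may work in $e^\perp\cong\R^{2,1}$. There we can
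place the origin on the fixed line of $a$ so that $b$ fixes a point $w$
orthogonal to $v_a$ and $v_b$. Then $\tau_a=0$ and $\tau_b=w-bw=c\,v_b$ for some
$c\in\R$, so $\tau_{ab}=c\,av_b$. As $ab$ has a fixed point, $\tau_{ab}$ is
orthogonal to $v_{ab}$. The null vectors $av_b$ and $v_{ab}$ represent different
punctures, so they are not orthogonal. Hence $c=0$, which proves the claim.

Let $q$ be fixed by $H$, and let $\xi$ be a parabolic point of $H$. The fixed set
of the corresponding peripheral element is $q+\R e+\R v_\xi$. Hence
\[
l_\xi=q+t_\xi e+\R v_\xi ,
\]
where $t_\xi\in\R$ depends only on the $H$-orbit of $\xi$. Two such lines
$l_\xi\neq l_{\xi'}$ meet if and only if $t_\xi=t_{\xi'}$. In any case the
difference of two of their points lies in $\mathrm{span}(v_\xi,v_{\xi'},e)$.

Let $\tilde c$ be a lift of $c_{ij}$, with ends $\xi,\xi'$. It lies in lifts of
$\Sigma_i$ and of $\Sigma_j$. Their normals $e,e'$ are orthogonal to $v_\xi$ and
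$v_{\xi'}$, and they are independent because the slopes at $\xi$ differ. So the
difference above lies in $\mathrm{span}(v_\xi,v_{\xi'})$, and $l_\xi$ meets
$l_{\xi'}$ in a point $q(\tilde c)$.

The two clasps in $\Sigma_i$ connect its three punctures, so $t_\xi$ is constant
on each lift of $\Sigma_i$. Hence all the lifted clasps in that lift have the
same point $q(\tilde c)$, and its stabilizer fixes this point.

Now let $\tilde c$ end at a point $\xi$ over the cusp $i$. Using the two surfaces
through $\tilde c$, we see that the longitude and the meridian at $\xi$ both fix
$q(\tilde c)$. The lifted clasps ending at $\xi$ form two orbits under the
stabilizer of $\xi$, and one lift of $\Sigma_i$ contains a member of each. So
they all have the same point. The graph of lifted clasps is connected, so
$q(\tilde c)$ is independent of $\tilde c$. It is therefore fixed by $G_0$.
\cvd

Next we describe $H^1(P_i,V)$. Choose a future null vector $u_i$ fixed by $P_i$,
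and parametrize the null vectors $n$ with $\E n{u_i}=-1$ equivariantly by
$\xi\in\C$. Scale $u_i$ so that this parametrization is an isometry. The map
$x\mapsto\E x{n(\cdot)}$ identifies $V$ with the space of polynomials spanned by
\[
1,\quad\mathrm{Re}\,\xi,\quad\mathrm{Im}\,\xi,\quad|\xi|^2 .
\]
The vector $u_i$ corresponds to the constant $-1$, and $t\in P_i$ acts by
$(t\cdot f)(\xi)=f(\xi-t)$.

For any real quadratic form $Q$ on $\C$, the cocycle
$\delta Q:t\mapsto Q-t\cdot Q$ takes values in $V$. Periodic polynomials are
constant, so its class $[Q]$ vanishes exactly when $Q$ is a multiple of
$|\xi|^2$. Both $H^0(P_i,V)$ and its dual $H^2(P_i,V)$ have dimension $1$, so
$H^1(P_i,V)$ has dimension $2$ and consists of the classes $[Q]$. Since
$2\,\mathrm{Im}(\bar s\xi)^2=|s|^2|\xi|^2-\mathrm{Re}(\bar s^2\xi^2)$, there is a
real linear isomorphism
\begin{equation}\label{ident}
H^1(P_i,V)\cong\C,\qquad[\mathrm{Im}(\bar s\xi)^2]\longmapsto s^2 .
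\end{equation}

\begin{prop}\label{L}
Restriction identifies $H^1(M,V)$ with
\[
L=\bigl\{(a_1\omega+B,\ a_2\omega+B,\ a_3\omega+B)\ \big|\
a_i\in\R,\ B=\tfrac23(a_1+a_2+a_3)\bigr\}\subset\C^3 .
\]
\end{prop}
\Dim
By Poincar\'e--Lefschetz duality the image has half the dimension of
$H^1(\partial M,V)$, that is $3$. We span it by bending classes \cite{JM}.

The bending cocycle of a totally geodesic surface sends $g$ to the sum of the
unit normals of the lifts which separate a base point $x$ from $gx$, oriented
towards $gx$. To restrict it to $P_i$ we take $x$ deep in the cusp, so that only
vertical planes count.

A boundary curve of slope $s\in\C$ contributes the planes over parallel lines
$\{\nu=c\}$. Here $\nu(\xi)=\mathrm{Im}(\bar s\xi)/|s|$, and the values $c$ are
spaced by $w=|\mathrm{Im}\,z|/|s|$. The unit normals are the polynomials
$\pm(\nu-c)$. So the contribution is $\delta\Phi$, where $\Phi$ is a piecewise
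linear function of $\nu$ whose slope increases by $1$ across each line. The
function $\Phi-\nu^2/2w$ is the sum of a periodic function and an affine one.
Thus the contribution has class $[\nu^2/2w]$, which under (\ref{ident}) is
$s^2/|s|$ divided by $2|\mathrm{Im}\,z|$.

By lemma \ref{shape}, up to this common factor $\Sigma_1$ gives
$(1+\frac32\omega,1,1)$, and $\Sigma_2,\Sigma_3$ give the cyclic permutations of
this vector. These three vectors form a basis of $L$. Lemma \ref{injective}
completes the proof.
\cvd

Consider classes $\chi\in H^1(M,\R)$ with $x_i=\chi(\mu_i)$ and
$x_1+x_2+x_3=1$. The restriction of $\chi$ to $P_i$ extends to a non-zero real
linear form $\chi_i$ on $\C$. Its kernel is spanned by
$s_i=x_iz-(1-x_i)=x_i\omega+3x_i-1$. So $[\chi_i^2]$ is a positive multiple of
\[
s_i^2=\alpha(x_i)\,\omega+\beta(x_i),\qquad
\alpha(x)=5x^2-2x,\quad\beta(x)=7x^2-6x+1 .
\]
From now on $\chi$ varies in a small disc $O$ about $(1,0,0)$ in the plane
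$x_1+x_2+x_3=1$, on which all the $\beta(x_i)$ are positive. Put
\[
R(\chi)=\sum_{i=1}^3\frac{\alpha(x_i)}{\beta(x_i)}-\frac32 .
\]

\begin{lemma}\label{R}
In suitable bases, continuous in $\chi$, the natural map
$L\to\bigoplus_i\C/\R s_i^2$ has determinant $-\frac23R(\chi)$. When
$R(\chi)=0$, its kernel is spanned by a vector whose $i$-th entry is a positive
multiple of $s_i^2$ for every $i$.

Moreover, outside any given finite union of rational planes there is
$\chi^0\in O$ such that $R(\chi^0)=0$ and $R$ takes both signs in every
neighbourhood of $\chi^0$.
\end{lemma}
\Dim
Identify $\C/\R s_i^2$ with $\R$ by $a\omega+B\mapsto a-r_iB$, where
$r_i=\alpha(x_i)/\beta(x_i)$. In the coordinates $a_i$ on $L$, the map is
$a_i\mapsto a_i-\frac23r_i\sum_ja_j$. Its determinant is $1-\frac23\sum_ir_i$.
When this vanishes, the kernel is spanned by $(s_i^2/\beta(x_i))_i$.

We have
\[
\frac{\alpha(t)}{\beta(t)}=-2t-7t^2+O(t^3),\qquad
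\frac{\alpha(1+t)}{\beta(1+t)}=\frac32-2t+\frac{21}4t^2+O(t^3).
\]
Substituting $x_1=1-x_2-x_3$ gives
\[
R=-\tfrac74\,(x_2^2-6x_2x_3+x_3^2)+O(|x_2|^3+|x_3|^3).
\]
By the Morse lemma, the zero set of $R$ near $(1,0,0)$ consists of two smooth
curves across which $R$ changes sign. Their tangents
$x_2=(3\pm2\sqrt2)\,x_3$ are irrational. So their points close to $(1,0,0)$, and
different from it, avoid the given planes.
\cvd

\section{Twisting and Filling}\label{twist-sec}

We now look for cocycles with values in $V_{\varepsilon\chi}$, where $\chi\in O$
and $\varepsilon$ is small. The cohomology of the cusps jumps at
$\varepsilon=0$, so we first introduce a boundary condition which varies
continuously.

In the polynomial model, $t\in P_i$ acts on $V_{\varepsilon\chi}$ by
$(t\cdot f)(\xi)=e^{\varepsilon\chi_i(t)}f(\xi-t)$. The same formula defines an
action on all functions on $\C$, and this action fixes $e^{\varepsilon\chi_i}$.
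Put
\[
Q_i=\frac{e^{\varepsilon\chi_i}-1-\varepsilon\chi_i}{\varepsilon^2}\quad
(\varepsilon\neq0),\qquad Q_i=\frac{\chi_i^2}2\quad(\varepsilon=0).
\]
Then $\delta Q_i$ is a cocycle with values in $V_{\varepsilon\chi}$. It depends
continuously on $(\chi,\varepsilon)$, and
\begin{equation}\label{blowup}
\delta Q_i=\delta\bigl(-\varepsilon^{-2}(1+\varepsilon\chi_i)\bigr)
\qquad(\varepsilon\neq0).
\end{equation}
Let $W_i\subset Z^1(P_i,V_{\varepsilon\chi})$ be spanned by
$\delta\,\mathrm{Re}\,\xi$, $\delta\,\mathrm{Im}\,\xi$, $\delta|\xi|^2$ and
$\delta Q_i$. For $\varepsilon\neq0$ this is the space of coboundaries. For
$\varepsilon=0$ it is the space of cocycles with class in $\R s_i^2$. In both
cases it has dimension $4$, so it varies continuously.

Replace $(M,\partial M)$ by a homotopy equivalent finite $3$-dimensional CW pair
in which each boundary torus has one vertex, two edges and one face. Let
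$(C^*,d^*)$ be the complex of cellular cochains with coefficients in
$V_{\varepsilon\chi}$ whose restriction to the $i$-th torus lies in $W_i$ in
degree $1$ and vanishes in degree $2$. Its Euler characteristic is zero, since
that of $(M,\partial M)$ is zero and $\dim W_i=\dim V$.

At $\varepsilon=0$ the map $d^0$ is injective, because $G_0$ fixes no non-zero
vector. The map $d^2$ is onto, because $H^3(M,\partial M;V)=H_0(M,V)=0$. Both
facts persist for small $\varepsilon$. Fix a Euclidean product on cochains.
Then $d^1$ restricts to a continuous family of maps
\[
\Theta:C^1\cap(\mathrm{im}\,d^0)^\perp\longrightarrow\ker d^2
\]
between spaces of equal dimension. Let $F(\chi,\varepsilon)$ be the determinant
of $\Theta$ in continuously varying bases. A non-zero element of $\ker\Theta$ is
a cocycle which is not a coboundary. By summation along loops we regard it as
an element of $Z^1(G_0,V_{\varepsilon\chi})$.

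\begin{lemma}\label{det}
The function $F(\cdot,0)$ is the product of $R$ and a continuous nowhere
vanishing function. There is $\chi^0\in O$, lying in the open cone over a fibred
face, such that:
\begin{enumerate}
\item $F(\chi^0,0)=0$, and $F(\cdot,0)$ takes both signs in every neighbourhood
of $\chi^0$;
\item at $(\chi^0,0)$ the kernel of $\Theta$ is spanned by a unit cocycle
$\sigma^0$ whose class on $P_i$ is $c_i[Q_i]$, with $c_1,c_2,c_3>0$;
\item $F(\chi^0,\varepsilon)\neq0$ for all small $\varepsilon>0$.
\end{enumerate}
\end{lemma}
\Dim
Let $\varepsilon=0$. Let $Y$ be the space of $1$-cochains which are orthogonal to
$\mathrm{im}\,d^0$ and restrict to cocycles on $\partial M$. Neither $Y$ nor
$\ker d^2$ depends on $\chi$. The domain of $\Theta$ is the kernel of the
surjection $\pi_\chi:Y\to\bigoplus_i\C/\R s_i^2$, so
$\dim Y=\dim\ker d^2+3$. By proposition \ref{L}, the map $d^1:Y\to\ker d^2$ has
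kernel $L$. It is therefore onto.

We compute the determinant of $(d^1,\pi_\chi)$ in block triangular form, once
using the subspace $\ker\pi_\chi$ and once using $L$. Up to continuous non-zero
factors, the results are $F(\chi,0)$ and the determinant of $\pi_\chi|_L$. By
lemma \ref{R} this proves the first statement. It also proves 1 and 2 for any
point $\chi^0$ provided by that lemma.

We have $H^0(M,V_\psi)=0$ for every $\psi$. So the condition
$H^1(M,V_\psi)\neq0$ is the vanishing of certain minors, which are Laurent
polynomials in the $e^{\psi(\mu_i)}$. If $\psi=t\psi_0$, where $\psi_0$ is the
primitive class of a fibration, this condition forces $e^{\pm t}$ to be an
eigenvalue of the monodromy on the finite-dimensional space
$H^1(\ker\psi_0,V)$. Hence one of the minors, say $\sum_aA_ae^{\psi(a)}$ with
$a$ in a finite subset of $H_1(M,\Z)$, is not identically zero.

If $\chi^0$ takes distinct values on these classes $a$, then the analytic
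function $\sum_aA_ae^{\varepsilon\chi^0(a)}$ has isolated zeros, and 3 holds.
This requirement and the fibring requirement exclude only finitely many
rational planes, which lemma \ref{R} allows us to avoid.
\cvd

Put $v_i=Kc_iu_i$, with $K>0$ so large that proposition \ref{convex} applies.
These vectors are future directed precisely because all the $c_i$ are positive.
Let $\mathcal U$ be the neighbourhood given by that proposition.

\begin{lemma}\label{near}
There is an open neighbourhood $\mathcal N$ of $(\chi^0,0)$ with the following
property. If $(\chi,\varepsilon)\in\mathcal N$ and $\varepsilon\neq0$, then every
unit vector of $\ker\Theta$ has a non-zero multiple $\sigma$ such that
$(\varepsilon\chi,\sigma,p_1,p_2,p_3)\in\mathcal U$, where
$\sigma|_{P_i}=\delta p_i$.
\end{lemma}
\Dim
Consider any sequence $(\chi,\varepsilon)\to(\chi^0,0)$ with $\varepsilon\neq0$,
and unit vectors $\sigma'\in\ker\Theta$. By lemma \ref{det}, after changing signs
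we have $\sigma'\to\sigma^0$. In the continuous basis of $W_i$ this gives
\[
\sigma'|_{P_i}=c_i'\,\delta Q_i+\delta w_i ,
\]
with $c_i'\to c_i$ and $w_i\in V$ bounded. By (\ref{blowup}), the fixed point of
$P_i$ is the polynomial $-c_i'\varepsilon^{-2}(1+\varepsilon\chi_i)+w_i$. The
constant $-1$ is the vector $u_i$. So for $\sigma=K\varepsilon^2\sigma'$ we have
$\sigma\to0$ and $p_i\to Kc_iu_i=v_i$. Thus the conclusion holds eventually along
every such sequence.
\cvd

\noindent\emph{Proof of theorem \ref{main2}:}
Choose $\varepsilon_2>0$ with $\{\chi^0\}\times[0,\varepsilon_2]\subset\mathcal N$
and $F(\chi^0,\varepsilon_2)\neq0$. By lemma \ref{det} there is $\chi^*$ close to
$\chi^0$, in the same open fibred cone and with rationally independent
coordinates, such that
\[
\{\chi^*\}\times[0,\varepsilon_2]\subset\mathcal N,\qquad
F(\chi^*,0)\,F(\chi^*,\varepsilon_2)<0 .
\]
By continuity, $F(\chi^*,\varepsilon_1)F(\chi^*,\varepsilon_2)<0$ for some
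$\varepsilon_1\in(0,\varepsilon_2)$.

Let $\chi^m\to\chi^*$ be rational classes in that cone, and let $s_i^m$ generate
the kernel of $\chi^m$ on $P_i$. Since $\chi^*$ is injective on $P_i$, the
$s_i^m$ leave every finite set. So the filled manifolds $N_m$ are hyperbolic for
large $m$, with holonomies $\rho_m$ converging to the inclusion. The $s_i^m$ are
the boundary slopes of the fibration given by $\chi^m$. This fibration therefore
extends to a fibration of $N_m$ by closed surfaces.

Let $\varepsilon\in[\varepsilon_1,\varepsilon_2]$ and let $m$ be large. Then $P_i$
fixes no non-zero vector of $V_{\rho_m,\varepsilon\chi^m}$, so its coboundaries
form a space of dimension $4$. As $m\to\infty$ this space converges, uniformly in
$\varepsilon$, to the space $W_i$ at $(\chi^*,\varepsilon)$. Using it as the
boundary condition, we define maps $\Theta_m$ as before. Their determinants
converge uniformly to $F(\chi^*,\cdot)$ on $[\varepsilon_1,\varepsilon_2]$.

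By the intermediate value theorem, $\ker\Theta_m$ contains a unit vector
$\sigma_m$ for some $\varepsilon^m\in[\varepsilon_1,\varepsilon_2]$. Along a
subsequence, $\varepsilon^m\to\varepsilon^*>0$ and $\sigma_m$ converges to a unit
vector of $\ker\Theta$ at $(\chi^*,\varepsilon^*)$. The fixed points of the $P_i$
converge too, since $\delta$ is injective in the limit.

Put $\psi_m=\varepsilon^m\chi^m$. By lemma \ref{near} and the openness of
$\mathcal U$, a fixed non-zero multiple of $\sigma_m$ satisfies the hypotheses of
proposition \ref{convex} for large $m$. It descends to a cocycle $\sigma$ on
$G=\pi_1(N_m)$, which is not a coboundary because $\sigma_m$ is not. The group
$\Gamma=\ker\psi_m\subset G$ is the fibre group. By proposition \ref{convex} and
lemma \ref{support},
\[
[\sigma|_\Gamma]\in\T^+(\Gamma).
\]

Finally, fix $g\in P_1$ with $\chi^*(g)<0$. As $g$ is unipotent, the spectral
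radius of $e^{\psi_m(g)}\rho_m(g)$ tends to $e^{\varepsilon^*\chi^*(g)}<1$. So
proposition \ref{contraction} applies for large $m$. It shows that
$[\sigma|_\Gamma]\notin\T^-(\Gamma)$, and that some class lies outside
$\T^+(\Gamma)\cup\T^-(\Gamma)$.
\cvd

\noindent\emph{Proof of corollary \ref{main3}:}
For $n=2$ every finitely generated Kleinian group is geometrically finite, so
theorem \ref{main1} applies. For $n\geq3$, regard the group and the cocycle of
theorem \ref{main2} as acting on $\R^{3,1}\oplus\R^{n-3}$, trivially on the second
summand. This changes neither $\A$ nor $h$. By proposition \ref{criterion} the
class still lies in $\T^+$ and not in $\T^-$.
\cvd

\section{Conclusions}\label{concl}

For a geometrically finite group, the existence of an invariant regular domain
is decided by the cyclic parabolic subgroups and does not depend on the
direction of time. Theorem \ref{main2} shows that neither statement holds for
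all finitely generated groups, even when $\HH^3/\Gamma$ has injectivity radius
bounded below.

We have not determined $\T^+(\Gamma)$ for a general geometrically infinite group.
When $\A$ spans $V$, corollary \ref{moderate} describes its largest linear
subspace. For a fibre group, proposition \ref{contraction} suggests comparing the
eigenvalues of the monodromy on $H^1(\Gamma,V)$ with the rate at which the
monodromy translates $\HH^3/\Gamma$. It would be interesting to know which of the
fast eigenvectors lie in $\T^+\cup\T^-$. We also do not know whether a finitely
generated Kleinian group in $\SO(3,1)$ without parabolic elements, for which
$\T^+(\Gamma)=H^1(\Gamma,V)$, must be convex cocompact.

\end{document}
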